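\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,cite}
\begin{document}
\thispagestyle{empty}

\noindent{\large\bf ON AN ELEMENTARY PROOF OF LOCAL SOLVABILITY AND STABILITY FOR THE INVERSE TRANSMISSION
EIGENVALUE PROBLEM}
\\
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} We deal with the transmission eigenvalue problem $-y''+q(x)y=\rho^2y,$
$y(0)=y(1)\cos\rho-y'(1)\rho^{-1}\sin\rho=0,$ where $q\in W_2^1[0,1]$ is complex-valued, has zero mean and does
not vanish at $x=1.$ Buterin, Choque-Rivero and Kuznetsova showed that the problem of finding $q$ from the
spectrum and $q(1)$ is locally solvable and Lipschitz stable. We give a short self-contained proof of their
theorem. The potential and the Fourier kernel of the characteristic function are the values, on two sides of a
triangle, of a solution of one quadratic Volterra equation. The contraction principle, applied to this equation,
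gives existence, uniqueness and stability together. No result of inverse spectral theory is used, and multiple
eigenvalues need no separate treatment.
\\

\noindent{\large\bf 1. Introduction}\\

Let $R(a,q)$ denote the boundary value problem
\begin{equation}\label{1}
-y''+q(x)y=\lambda y, \quad 0<x<1,
\end{equation}
$$
y(0)=0, \quad y(1)\cos\rho a-y'(1)\frac{\sin\rho a}{\rho}=0, \qquad \lambda=\rho^2.
$$
For $a>0$ it comes from acoustic scattering by a spherically symmetric medium, and its eigenvalues are called
transmission eigenvalues. Our subject is the recovery of the complex-valued potential $q$ from these eigenvalues
when $a=1.$

Local solvability and stability theorems go back to Borg \cite{B}, who treated the classical two-spectra problem;
complex potentials with multiple eigenvalues were covered in \cite{BK}. For $R(a,q)$ with $a\ne1,$ McLaughlin and
Polyakov \cite{MP} proved uniqueness of recovering a part of the potential from a part of the spectrum, and
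Bondarenko and Buterin \cite{BondB} supplied the corresponding local solvability and stability. For $a=1,$
Aktosun, Gintides and Papanicolaou \cite{AGP} showed that $q$ is determined by the spectrum and one more
constant. By \cite{BYY}, this constant cannot be omitted.

From now on $a=1.$ Put $s(x)=\rho^{-1}\sin\rho x,$ and let $S(x)=S(x,\lambda)$ solve (\ref{1}) with $S(0)=0,$
$S'(0)=1.$ The spectrum of $R(1,q)$ is the collection of zeros, counted with multiplicity, of the characteristic
function
\begin{equation}\label{Delta}
\Delta(\lambda):=S(1)s'(1)-S'(1)s(1)=-\int_0^1q(t)S(t)s(t)\,dt.
\end{equation}
The second equality holds because $(Ss'-S's)'=-qSs.$ In general the spectrum can degenerate: for example,
$\Delta\equiv0$ if $q=0.$ Buterin, Choque-Rivero and Kuznetsova \cite{BCK} therefore singled out the potentials
in the class
$$
{\cal Q}:=\Big\{q\in W_2^1[0,1]:\ \int_0^1q(x)\,dx=0,\ q(1)\ne0\Big\}
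$$
and obtained the following asymptotics (Theorem~3 in \cite{BCK}).

\medskip
{\bf Theorem 1. }{\it If $q\in{\cal Q},$ then the eigenvalues of $R(1,q)$ can be numbered as
$\{\lambda_k\}_{k\ge2}$ so that
\begin{equation}\label{as}
\lambda_k=\mu_k+k\varkappa_k, \quad \mu_k:=\frac{\pi^2k^2}4, \quad \{\varkappa_k\}\in l_2.
\end{equation}}

We always use a numbering of this kind. The inverse problem posed in \cite{BCK} is the following.

\medskip
{\bf Inverse Problem 1.} Recover $q\in{\cal Q}$ from $\{\lambda_k\}_{k\ge2}$ and the number $\eta:=q(1)/4.$

\medskip
Our aim is a simpler proof of the main result of \cite{BCK} (Theorem~4 there). We write $\|\cdot\|_2$ for the
norm in $L_2(0,1)$ and $\|f\|_W:=\|f\|_2+\|f'\|_2$ for the norm in $W_2^1[0,1].$

\medskip
{\bf Theorem 2. }{\it Fix $q\in{\cal Q}$ with the data $\{\lambda_k\}_{k\ge2}$ and $\eta.$ There are positive
constants $\delta$ and $C,$ depending only on $q,$ with the following property. Whenever complex numbers
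$\tilde\eta$ and $\tilde\lambda_k,$ $k\ge2,$ obey
\begin{equation}\label{Lambda}
\Lambda:=|\eta-\tilde\eta|+\sqrt{\sum_{k=2}^\infty\frac{|\lambda_k-\tilde\lambda_k|^2}{k^2}}\le\delta,
\end{equation}
the class ${\cal Q}$ contains exactly one function $\tilde q$ such that $\tilde q(1)=4\tilde\eta$ and
$\{\tilde\lambda_k\}_{k\ge2}$ is the spectrum of $R(1,\tilde q).$ This function satisfies
$\|q-\tilde q\|_W\le C\Lambda.$}

\medskip
The proof in \cite{BCK} has four stages. Two results of Buterin \cite{But07,But21} lead from the eigenvalues to
the Cauchy data of the transformation operator kernel. Bondarenko's local solvability theorem for the
non-self-adjoint inverse Sturm--Liouville problem with Cauchy data (Theorem~5.1 in \cite{Bond20}) then gives
$\tilde q\in L_2(0,1).$ A result from Marchenko's book \cite{M} shows that $\tilde q\in W_2^1[0,1].$ Finally,
$q'-\tilde q'$ is estimated by Borg's technique, with a Riesz basis built from products of solutions. The tools
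of the first two stages have since been developed further, see \cite{But22} and \cite{XB,Bond24}, respectively.
We do not know of a different proof of Theorem~2.

Here the last three stages are replaced by one application of the contraction principle to the equation
\begin{equation}\label{E}
F_x(x,t)=F(x,x)\int_{x-t}^tF(x,\tau)\,d\tau, \quad 0\le t\le x\le1.
\end{equation}
If $F(x,x)=q(x),$ then $\Delta$ is an explicit linear transform of $f(t):=F(1,t).$ Thus the direct problem is to
solve (\ref{E}) starting from the diagonal, and the inverse problem is to solve the same equation starting from
the side $x=1.$ Since $(f-q)'$ is expressed through $F$ without derivatives, an estimate for $F$ in the uniform
norm already gives one for $q$ in $W_2^1.$ The first stage is reduced to a partial fraction expansion. Apart from
the contraction principle, we use only Fourier series and the theorems of Rouch\'e and Hadamard.

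The underlying ideas have predecessors. Nonlinear Volterra equations are a classical tool in dynamic inverse
problems, due to Blagovestchenskii. In particular, Section~5 of \cite{BKZ} derives from them solvability and
Lipschitz stability under uniformly small perturbations of the data. Rundell and Sacks \cite{RS} recovered
Sturm--Liouville potentials from Cauchy data by a fixed point iteration. Equation (\ref{E}) is a first-order form
of their hyperbolic problem: one has $F(x,t)=2(\partial_1K+\partial_2K)(x,2t-x)$ for the transformation operator
kernel $K,$ although we shall not need this. It also resembles Simon's equation for the $A$-amplitude \cite{Sim},
and $f$ plays the part that the Born approximation plays in \cite{DMMN}. The weighted norm in Lemma~2 is
Bielecki's \cite{Bie}. The statement of Lemma~3 is Buterin's \cite{But07,But21}, and the products $p_n$ in its
proof, estimated by the Cauchy--Schwarz inequality, appear in his argument too (see \cite{But22}). What we add is
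the short route to Theorem~2 that these ideas make possible.

Section~2 contains four lemmas, the standard proof of Theorem~1 and a reconstruction algorithm. Theorem~2 is
deduced in Section~3. All functions and sequences are complex-valued, $\|\cdot\|_\infty$ is the uniform norm, and
$\|\cdot\|$ is the norm in $l_2.$
\\

\noindent{\large\bf 2. Constructive recovery of the potential}\\

Let $T=\{(x,t):0\le t\le x\le1\}.$ For $F\in C(T)$ we introduce the oriented integral
$$
JF(x,t):=\int_{x-t}^tF(x,\tau)\,d\tau, \quad\mbox{so that}\quad |JF(x,t)|\le\max_{0\le\tau\le x}|F(x,\tau)|.
$$
Let $q,f\in C[0,1].$ A function $F\in C(T)$ solves (\ref{E}) with $F(x,x)=q(x)$ if and only if
\begin{equation}\label{for}
F(x,t)=q(t)+\int_t^xq(\xi)JF(\xi,t)\,d\xi,
\end{equation}
and it solves (\ref{E}) with $F(1,t)=f(t)$ if and only if
\begin{equation}\label{back}
F=\Phi_fF, \qquad \Phi_fF(x,t):=f(t)-\int_x^1F(\xi,\xi)JF(\xi,t)\,d\xi.
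\end{equation}
Equation (\ref{for}) is linear, and the $n$-th power of its integral operator has norm at most
$\|q\|_\infty^n/n!$ in $C(T).$ Hence it has a unique solution $F$ for every $q\in C[0,1],$ and we may define
$$
Bq:=F(1,\,\cdot\,).
$$
The first lemma says that $S$ can be replaced by $s$ in the integral in (\ref{Delta}), provided that $q$ is
replaced by $Bq.$

\medskip
{\bf Lemma 1. }{\it Let $q\in C[0,1]$ and $f=Bq.$ Then $f(1)=q(1),$ $\int_0^1f(t)\,dt=\int_0^1q(t)\,dt,$ and
\begin{equation}\label{D}
\Delta(\lambda)=D_f(\lambda):=-\int_0^1f(t)\frac{\sin^2\rho t}{\rho^2}\,dt.
\end{equation}}

{\it Proof.} Both $f(1)$ and $q(1)$ equal $F(1,1).$ Let $h\in C[0,1]$ and $H(x)=\int_0^xh(t)\,dt.$ Equation
(\ref{E}) and a change of the order of integration give
\begin{equation}\label{h}
\frac{d}{dx}\int_0^xF(x,t)h(t)\,dt=q(x)\Big(h(x)+\int_0^xF(x,t)\big[H(x)-H(t)-H(x-t)\big]\,dt\Big).
\end{equation}
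For $h=1$ the square bracket vanishes, so $f$ and $q$ have the same integral.

Now let $\rho\ne0,$ $y(x)=e^{\pm i\rho x}$ and $h=sy,$ that is, $h(x)=(e^{cx}-1)/c$ with $c=\pm2i\rho.$ The
square bracket equals
$$
\frac{e^{cx}-e^{ct}-e^{c(x-t)}+1}{c^2}=h(t)h(x-t)=s(t)s(x-t)y(x).
$$
Put $Y(x):=s(x)+\int_0^xF(x,t)s(t)s(x-t)\,dt.$ The right-hand side of (\ref{h}) is then $qYy,$ whence
\begin{equation}\label{y}
\int_0^xF(x,t)s(t)y(t)\,dt=\int_0^xq(t)Y(t)y(t)\,dt.
\end{equation}
By linearity, (\ref{y}) holds for every solution of $-y''=\lambda y.$ Fixing $x$ and taking $y(t)=s(x-t),$ we
obtain $Y(x)=s(x)+\int_0^xs(x-t)q(t)Y(t)\,dt,$ which means that $Y=S.$ Taking $x=1$ and $y=s,$ we obtain
(\ref{D}) from (\ref{Delta}). The case $\rho=0$ follows by continuity. $\hfill\Box$

\medskip
Next we invert $B.$

\medskip
{\bf Lemma 2. }{\it (i) The map $B$ is injective on $C[0,1].$

(ii) A continuous function $q$ belongs to ${\cal Q}$ if and only if $Bq$ does.

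(iii) Let $q\in{\cal Q}$ and $f=Bq.$ There are $\varepsilon,L>0$ such that every $\tilde f\in{\cal Q}$ with
$\|f-\tilde f\|_W\le\varepsilon$ has the form $B\tilde q,$ where $\tilde q\in{\cal Q}$ and
$\|q-\tilde q\|_W\le L\|f-\tilde f\|_W.$}

\medskip
{\it Proof.} (i) For $M>0,$ equip $C(T)$ with the equivalent norm $\|G\|_*:=\max_Te^{-4M(1-x)}|G(x,t)|.$ If
$|G_1|,|G_2|\le M,$ then the corresponding integrands in (\ref{back}) differ by at most
$2Me^{4M(1-\xi)}\|G_1-G_2\|_*.$ Integration over $\xi\in(x,1)$ gives, for any $f\in C[0,1],$
\begin{equation}\label{contr}
\|\Phi_fG_1-\Phi_fG_2\|_*\le\frac12\|G_1-G_2\|_*.
\end{equation}
As $M$ is arbitrary, (\ref{back}) has at most one solution in $C(T).$ Hence $f=Bq$ determines $F,$ and with it
$q(x)=F(x,x).$

(ii) Let $f=Bq.$ Setting $x=1$ in (\ref{for}) and then differentiating in $t,$ we find that
$f-q\in C^1[0,1]$ and
\begin{equation}\label{der}
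\begin{split}
(f-q)(t)&=\int_t^1F(\xi,\xi)JF(\xi,t)\,d\xi,\\
(f-q)'(t)&=-F(t,t)JF(t,t)+\int_t^1F(\xi,\xi)\big(F(\xi,t)+F(\xi,\xi-t)\big)\,d\xi.
\end{split}
\end{equation}
So $f\in W_2^1[0,1]$ if and only if $q\in W_2^1[0,1].$ Lemma~1 takes care of the other two conditions defining
${\cal Q}.$

(iii) Let $F$ correspond to $q,$ and take $M=\|F\|_\infty+1$ and $\varepsilon=e^{-4M}/2.$ Note that
$\|f-\tilde f\|_\infty\le\|f-\tilde f\|_W.$ On the closed ball $\|G-F\|_*\le2\varepsilon$ we have $|G|\le M,$ so
(\ref{contr}) and $F=\Phi_fF$ imply
\begin{equation}\label{ball}
\|\Phi_{\tilde f}G-F\|_*\le\|f-\tilde f\|_W+\frac12\|G-F\|_*\le2\varepsilon.
\end{equation}
Thus $\Phi_{\tilde f}$ is a contraction of this ball into itself. Its fixed point $\tilde F$ solves (\ref{E})
with $\tilde F(1,t)=\tilde f(t).$ Therefore $\tilde q(x):=\tilde F(x,x)$ satisfies $B\tilde q=\tilde f,$ and
$\tilde q\in{\cal Q}$ by (ii). The first inequality in (\ref{ball}) with $G=\tilde F$ yields
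$$
\|F-\tilde F\|_\infty\le e^{4M}\|F-\tilde F\|_*\le2e^{4M}\|f-\tilde f\|_W.
$$
The right-hand sides in (\ref{der}) consist of four quadratic terms in all. Each changes by at most
$2M\|F-\tilde F\|_\infty$ when $F$ is replaced by $\tilde F.$ Consequently,
$$
\|q-\tilde q\|_W\le\|f-\tilde f\|_W+8M\|F-\tilde F\|_\infty\le(1+16Me^{4M})\|f-\tilde f\|_W,
$$
as required. $\hfill\Box$

\medskip
It remains to relate $f$ to the zeros of $D_f.$ For $f\in W_2^1[0,1],$ integration by parts in (\ref{D}) gives
\begin{equation}\label{parts}
4\rho^3D_f(\lambda)=f(1)\sin2\rho-\int_0^1f'(t)\sin2\rho t\,dt-2\rho\int_0^1f(t)\,dt.
\end{equation}

{\it Proof of Theorem 1.} Since $f=Bq\in{\cal Q}$ and $f(1)=4\eta,$ formulae (\ref{D}) and (\ref{parts}) show
that
$$
\theta(\rho):=\frac{\rho^3\Delta(\rho^2)}\eta=\sin2\rho+\beta(\rho), \quad
\beta(\rho):=-\frac1{4\eta}\int_0^1f'(t)\sin2\rho t\,dt.
$$
By the Riemann--Lebesgue lemma, $\beta$ and $\beta'$ are $o(e^{2|{\rm Im}\rho|})$ as $\rho\to\infty.$ By
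Rouch\'e's theorem, for large $N$ the function $\theta$ has $2N+1$ zeros in the disc $|\rho|<\pi(2N+1)/4,$ so
$\Delta$ has $N-1$ zeros in the corresponding disc of the $\lambda$-plane. The same theorem, applied on small
circles, gives zeros $\rho_k=\pi k/2+\epsilon_k$ of $\theta$ with $\epsilon_k\to0.$ Hence the zeros of $\Delta$
can be numbered by $k\ge2$ with $\lambda_k=\rho_k^2$ for large $k.$ Integrating $\theta'$ from $\pi k/2$ to
$\rho_k,$ we get $-\beta(\pi k/2)=(2(-1)^k+o(1))\epsilon_k.$ Bessel's inequality now gives
$\{\epsilon_k\}\in l_2,$ and (\ref{as}) follows. $\hfill\Box$

\medskip
The next two lemmas go in the opposite direction, from the zeros to $f.$

\medskip
{\bf Lemma 3. }{\it To each $\varkappa=\{\varkappa_k\}_{k\ge1}\in l_2$ there corresponds a function
$v_\varkappa\in L_2(0,1)$ such that
\begin{equation}\label{P}
P_\varkappa(\rho):=2\rho\prod_{k=1}^\infty\frac{\mu_k+k\varkappa_k-\lambda}{\mu_k}
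=\sin2\rho+\int_0^1v_\varkappa(t)\sin2\rho t\,dt,
\end{equation}
\begin{equation}\label{Lip}
\|v_\varkappa-v_{\tilde\varkappa}\|_2\le(1+r)e^r\|\varkappa-\tilde\varkappa\| \quad\mbox{for}\quad
\|\varkappa\|,\|\tilde\varkappa\|\le r.
\end{equation}}

{\it Proof.} Suppose first that $\varkappa$ and $\tilde\varkappa$ have finitely many nonzero terms. By Euler's
product for the sine, $P_\varkappa(\rho)/\sin2\rho$ is a rational function of $\lambda.$ Its partial fraction
expansion is
$$
\prod_k\Big(1+\frac{k\varkappa_k}{\mu_k-\lambda}\Big)=1+\sum_n\frac{n\varkappa_np_n(\varkappa)}{\mu_n-\lambda},
\quad p_n(\varkappa):=\prod_{k\ne n}(1+c_{kn}\varkappa_k),
$$
where $c_{kn}:=k/(\mu_k-\mu_n).$ Since
$$
\frac{n\sin2\rho}{\mu_n-\lambda}=(-1)^{n+1}\frac4\pi\int_0^1\sin\pi nt\,\sin2\rho t\,dt,
$$
representation (\ref{P}) holds with
\begin{equation}\label{v}
v_\varkappa(t)=\frac4\pi\sum_{n=1}^\infty(-1)^{n+1}\varkappa_np_n(\varkappa)\sin\pi nt.
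\end{equation}
We have $|c_{kn}|\le4\pi^{-2}|k-n|^{-1},$ and so $\sum_{k\ne n}c_{kn}^2\le16/(3\pi^2)<1.$ By the Cauchy--Schwarz
inequality, $|p_n|\le e^r$ and $|\partial p_n/\partial\varkappa_k|\le|c_{kn}|e^r$ for $\|\varkappa\|\le r.$
Integration along the segment from $\varkappa$ to $\tilde\varkappa$ then gives
$|p_n(\varkappa)-p_n(\tilde\varkappa)|\le e^r\|\varkappa-\tilde\varkappa\|.$ Therefore
$$
|\varkappa_np_n(\varkappa)-\tilde\varkappa_np_n(\tilde\varkappa)|\le
e^r|\varkappa_n-\tilde\varkappa_n|+e^r|\tilde\varkappa_n|\,\|\varkappa-\tilde\varkappa\|.
$$
The functions $4\pi^{-1}\sin\pi nt$ are orthogonal in $L_2(0,1)$ and have norms less than $1,$ so (\ref{Lip})
follows.

For an arbitrary $\varkappa\in l_2,$ let $\varkappa^N=(\varkappa_1,\ldots,\varkappa_N,0,\ldots).$ By (\ref{Lip}),
the functions $v_{\varkappa^N}$ converge in $L_2(0,1),$ and we call the limit $v_\varkappa.$ Moreover,
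$P_{\varkappa^N}\to P_\varkappa$ pointwise, because $\sum|\varkappa_k|/k<\infty.$ Hence (\ref{P})--(\ref{v}) pass
to the limit. $\hfill\Box$

\medskip
{\bf Lemma 4. }{\it Let $\eta\ne0,$ and let $\{\lambda_k\}_{k\ge2}$ be any sequence of the form (\ref{as}). Put
$\varkappa_1:=-\mu_1.$ There is exactly one $f\in{\cal Q}$ such that $f(1)=4\eta$ and the zeros of $D_f,$ counted
with multiplicity, are $\{\lambda_k\}_{k\ge2}.$ It is given by
\begin{equation}\label{f}
f(t)=4\eta\Big(1+\int_t^1v_\varkappa(\tau)\,d\tau\Big).
\end{equation}}

{\it Proof.} For the function (\ref{f}), formulae (\ref{parts}) and (\ref{P}) give
$$
4\rho^3D_f(\lambda)=4\eta P_\varkappa(\rho)-2\rho\int_0^1f(t)\,dt.
$$
The choice of $\varkappa_1$ makes $P_\varkappa(\rho)=O(\rho^3)$ as $\rho\to0,$ so the last integral vanishes.
Thus $f\in{\cal Q},$ and $D_f(\lambda)=\eta\rho^{-3}P_\varkappa(\rho)$ has the required zeros.

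Let $g\in{\cal Q}$ have the same properties. The entire functions $D_f$ and $D_g$ of $\lambda$ have order at most
$1/2$ and the same zeros, so $D_g=cD_f$ for a constant $c$ by Hadamard's theorem. As $f$ and $g$ have zero means,
this reads $\int_0^1(g-cf)(t)\cos2\rho t\,dt\equiv0.$ Hence $g=cf,$ and $g(1)=f(1)\ne0$ forces $c=1.$
$\hfill\Box$

\medskip
The lemmas lead to the following procedure, which is justified in the next section. Its input is a model
potential $q\in{\cal Q}$ and data $\tilde\eta,$ $\{\tilde\lambda_k\}_{k\ge2}$ satisfying (\ref{Lambda}).

\medskip
{\bf Algorithm 1. }{\it (i) Put $\tilde\varkappa_1=-\mu_1$ and $\tilde\varkappa_k=(\tilde\lambda_k-\mu_k)/k$ for
$k\ge2.$ Compute $\tilde f$ from $\tilde\eta$ and $\tilde\varkappa$ by (\ref{v}) and (\ref{f}).

(ii) Solve (\ref{for}) for $F$ and find the uniform limit $\tilde F$ of the iterates $\Phi_{\tilde f}^{\,n}F.$

(iii) Set $\tilde q(x)=\tilde F(x,x).$}
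\\

\noindent{\large\bf 3. Proof of Theorem 2}\\

Let $f=Bq.$ By Lemmas~1 and~2(ii), we have $f\in{\cal Q},$ $f(1)=4\eta$ and $D_f=\Delta.$ By Theorem~1 and
Lemma~4, $f$ is therefore given by (\ref{f}).

Assume (\ref{Lambda}) with $\delta\le\min\{1,|\eta|/2\},$ and define $\tilde\varkappa$ and $\tilde f$ as in step
(i) of Algorithm~1. Then $0<|\tilde\eta|\le2|\eta|$ and $\|\varkappa-\tilde\varkappa\|\le\Lambda\le1.$ By
Lemma~4, $\tilde f\in{\cal Q},$ $\tilde f(1)=4\tilde\eta,$ and the zeros of $D_{\tilde f}$ are
$\{\tilde\lambda_k\}_{k\ge2}.$ Formula (\ref{f}) and estimate (\ref{Lip}) with $r=\|\varkappa\|+1$ give
$$
\|f-\tilde f\|_W\le\frac{\|f\|_W}{|\eta|}\,|\eta-\tilde\eta|
+8|\tilde\eta|\,\|v_\varkappa-v_{\tilde\varkappa}\|_2\le A\Lambda,
$$
where $A:=\|f\|_W/|\eta|+16|\eta|(1+r)e^r$ does not depend on the perturbed data.

Take $\varepsilon$ and $L$ from Lemma~2(iii) and set $\delta:=\min\{1,|\eta|/2,\varepsilon/A\}.$ That lemma
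provides $\tilde q\in{\cal Q}$ with $B\tilde q=\tilde f$ and
$$
\|q-\tilde q\|_W\le LA\Lambda.
$$
By Lemma~1, $\tilde q(1)=4\tilde\eta$ and the characteristic function of $R(1,\tilde q)$ is $D_{\tilde f}.$ So
the spectrum of this problem is $\{\tilde\lambda_k\}_{k\ge2},$ with the prescribed multiplicities.

Finally, let $q_1\in{\cal Q}$ be any potential with the same data, not necessarily close to $q.$ By Lemmas~1
and~2(ii), $Bq_1$ has the properties that characterize $\tilde f$ in Lemma~4. Hence $Bq_1=B\tilde q,$ and
$q_1=\tilde q$ by Lemma~2(i). $\hfill\Box$

\end{document}
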